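\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\ve{{\varepsilon}}
\def\vp{{\varphi}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Positive means of Fourier series over polytopes]
{Sharp orders of positivity for Fourier series summed over polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $(C,2)$ means of hexagonal Fourier series are positive. We study positivity
when the hexagon is replaced by any symmetric polytope in $\RR^d$. Positive
Ces\`aro or Riesz means must have order at least $d$, and the order $d$ is
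attained only by the difference body of a simplex; in the plane, only by the
affine regular hexagon. In dimension three we also obtain the optimal upper
bound: for every symmetric convex body, either the Riesz means of order $5$ are
positive or those of no order are, according as the polar body is or is not a
zonoid. In the first case every radial multiplier that is positive definite for
the $\ell^1$ norm remains so for the given norm.
\end{abstract}

\maketitle

\section{Introduction}

Fej\'er's theorem says that the $(C,1)$ means of a Fourier series in one variable
are positive operators. In several variables the order needed for positivity
depends on the convex body whose dilates define the partial sums. For the regular
hexagon, Xu \cite{X10} proved that the $(C,2)$ means are positive by writing their
kernel as a sum of two squares. He later showed that $2$ is the exact order for
the hexagonal Riesz means \cite{X15}.

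Three families of polytopes have been examined in all dimensions, with three
different outcomes. For the $\ell^1$ ball the exact order is $2d-1$, by the work
of Berens and Xu \cite{BX96,BX97}. For the root polytope of type $A_d$, Dunkl
\cite{D} showed that the $(C,d)$ means are positive. For the fundamental domain
of the $A_d$ lattice, Xu \cite{X26} recently found that no Ces\`aro means are
positive when $d\ge3$, although all those of positive order converge. Each of
these results rests on a formula for the kernel that is special to the polytope.
For general norms the Riesz means were studied by Zastavnyi \cite{Z}, in
connection with Schoenberg's problem. To our knowledge, the fact that the order
$3$ suffices for every norm in the plane is due to him.

Our aim is to find the sharp bounds for the order over all polytopes. There are
two main results. The first, Theorem \ref{thm:least}, holds in every dimension:
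no polytope has positive Ces\`aro or Riesz means of order less than $d$, and the
means of order $d$ are positive if and only if the polytope is a linear image of
the root polytope of type $A_d$. Thus the theorem of \cite{X10} characterizes the
hexagon among all polygons. The second, Theorem \ref{thm:three} and its
corollary, settles the other extreme in dimension three: if a convex body has
positive Riesz means of some order, then its means of order $5$ are positive.
The proof depends on an inequality for arrangements of lines in the plane.

We also show that polytopes in general position need an order of at least $2d-1$,
so that $5$ is the exact order for them when $d=3$. We expect that $2d-1$ is the
upper bound for the Riesz means in every dimension. For $d\ge4$ we prove this
only for a class of polytopes, which includes those attached to finite reflection
groups.

Section 2 contains the definitions and some standard reductions. Section 3 treats
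the existence of positive means and the lower bounds for their order, and
Section 4 the upper bounds.

\section{Fourier series summed over a convex body}

Let $\|\cdot\|$ be a norm on $\RR^d$ with unit ball $B$, and let $Z$ be the polar
of $B$, so that $\|x\|=\max_{w\in Z}\la w,x\ra$. We call $\|\cdot\|$ a
\emph{lattice norm} if $Z$ is a polytope with vertices in $\ZZ^d$. Such a norm
takes integer values on $\ZZ^d$. For $\delta>0$, the $(C,\delta)$ means of the
partial sums over $nB\cap\ZZ^d$ then have the kernel
\[
 K_n^\delta(x)=\frac1{A_n^\delta}\sum_{\|k\|\le n}A^\delta_{n-\|k\|}\e^{i\la k,x\ra},
 \qquad A_n^\delta=\binom{n+\delta}{n},
\]
and
\begin{equation}\label{eq:gen}
 \sum_{n=0}^\infty A_n^\delta K_n^\delta(x)r^n
   =(1-r)^{-\delta-1}\sum_{k\in\ZZ^d}r^{\|k\|}\e^{i\la k,x\ra}.
\end{equation}
Up to a linear change of variables, the hexagonal series of \cite{X10} is the case
$\|k\|=\max\{|k_1|,|k_2|,|k_1+k_2|\}$.

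For an arbitrary norm, the Riesz means of order $\delta$ are given by the
multipliers $(1-\|k\|/R)_+^\delta$, $R>0$, and the Abel means by $r^{\|k\|}$,
$0<r<1$. A family of means is \emph{positive} if all its kernels are nonnegative,
that is, if all its multipliers are positive definite on $\ZZ^d$.

The body $Z$ is a \emph{zonotope} if it is a sum of segments $[-a_j,a_j]$, which
means that
\begin{equation}\label{eq:zon}
  \|x\|=\sum_{j=1}^N|\la a_j,x\ra|.
\end{equation}
We always take the \emph{generators} $a_j$ nonzero and pairwise nonparallel. The
vectors $2a_j$ are then edge vectors of $Z$. An intersection of some of the
hyperplanes $a_j^\perp$, possibly none, is called a \emph{flat}. A \emph{zonoid}
is a limit of zonotopes. We use two classical facts \cite{Bo,BDK}: the function
$\e^{-\|x\|}$ is positive definite if and only if $Z$ is a zonoid, and a polytope
that is a zonoid is a zonotope.

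For $\operatorname{Re}s>0$ define
\[
  P_s(\xi)=\int_{\RR^d}\e^{-s\|x\|}\e^{i\la\xi,x\ra}dx .
\]
Then $P_s(\xi)=s^{-d}P_1(\xi/s)$ for $s>0$. The Abel and Riesz means are linked by
\begin{equation}\label{eq:lap}
  \Gamma(\delta+1)s^{-\delta-1}\e^{-s\|x\|}
    =\int_0^\infty \e^{-sR}(R-\|x\|)_+^\delta\,dR .
\end{equation}

\begin{lem}\label{lem:basic}
Let $\delta>0$.
\begin{enumerate}
\item The Riesz means of order $\delta$ are positive if and only if
$(1-\|x\|)_+^\delta$ is positive definite on $\RR^d$. The Abel means are positive
if and only if $Z$ is a zonoid.
\item If the $(C,\delta)$ means of a lattice norm are positive, so are its Riesz
means of order $\delta$.
\item If the Riesz means of order $\delta$ are positive, then $\delta\ge1$, the
Riesz means of every higher order are positive, and $Z$ is a zonoid.
\end{enumerate}
\end{lem}

\begin{proof}
A continuous function is positive definite on $\RR^d$ if and only if it is
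positive definite on each lattice $R^{-1}\ZZ^d$. This gives (1). For rational $x$,
the $(C,\delta)$ multiplier at $k=nx$ tends to $(1-\|x\|)_+^\delta$ as
$n\to\infty$ through multiples of the denominator of $x$. This gives (2).

For $\delta'>\delta$, the function $(1-t)_+^{\delta'}$ is a positive multiple of
$\int_0^1(1-R)^{\delta'-\delta-1}(R-t)_+^\delta dR$. With \eqref{eq:lap}, this
proves the last two claims of (3). If $\delta<1$ and $\vp(t)=(1-t)^\delta$, then
\[
 \int_0^1\vp(t)\cos2\pi t\,dt=\frac1{4\pi^2}\int_0^1\vp''(t)(1-\cos2\pi t)\,dt<0,
\]
so positive definiteness fails already on a line.
\end{proof}

We write $\delta(B)$ for the least order of positive Riesz means, and put
$\delta(B)=\infty$ if there is none. We shall need one estimate for $P_1$.

\begin{lem}\label{lem:decay}
Let the norm be given by \eqref{eq:zon}. If $\xi$ lies in no proper subspace
spanned by generators, then $P_1(r\xi)=O(r^{-2d})$ as $r\to\infty$.
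\end{lem}

\begin{proof}
The function $\e^{-\|x\|}$ is the characteristic function of $\sum C_ja_j$, where
the $C_j$ are independent Cauchy variables. Hence
\[
  P_1(r\xi)=c\int_{\sum z_ja_j=r\xi}\ \prod_{j=1}^N\frac1{1+z_j^2}\,dz,
\]
an integral over an affine subspace of $\RR^N$ of dimension $N-d$. The vector
$\xi$ has positive distance from each of the finitely many proper subspaces
spanned by generators. So there is an $\ve>0$ such that, for every $z$ in the
domain, the $a_j$ with $|z_j|\ge\ve r$ span $\RR^d$. The domain is therefore
covered by the sets $\{z:|z_j|\ge\ve r,\ j\in J\}$, where $(a_j)_{j\in J}$ is a
basis. On such a set we take $z_j$, $j\notin J$, as coordinates, and the integral
is at most a constant times $(\ve r)^{-2d}\pi^{N-d}$.
\end{proof}

\section{The least order of positive means}

\subsection{Existence of positive means}
We first identify the polytopes for which the problem arises.

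\begin{prop}\label{prop:exist}
A lattice norm has positive $(C,\delta)$ means for some $\delta$ if and only if
$Z$ is a zonotope. If $Z$ has $N$ generators, every $\delta\ge3N-1$ will do.
\end{prop}

\begin{proof}
Necessity follows from Lemma \ref{lem:basic}. Assume \eqref{eq:zon}. Since
$2a_j\in\ZZ^d$, the map $k\mapsto m(k)=(\la2a_j,k\ra)_j$ embeds $\ZZ^d$ in $\ZZ^N$,
and the $\ell^1$ norm of $m(k)$ is $2\|k\|$. The function on $\ZZ^N$ that equals
$\e^{i\la k,x\ra}$ at $m(k)$ and vanishes off the image is positive definite. By
Bochner's theorem there is a probability measure $\mu$ on the $N$-torus such that,
for $-1<\varrho<1$ and $r=\varrho^2$,
\begin{align*}
 \sum_k r^{\|k\|}\e^{i\la k,x\ra}
  &=\int\prod_{j=1}^N\frac{1-r}{1+r-2\varrho\cos z_j}\,d\mu(z)\\
  &=\int_0^\pi\frac{(1-r)^N}{(1+r-2\varrho\cos\theta)^N}\,d\nu(\theta).
\end{align*}
Here $\nu$ is a probability measure independent of $\varrho$. It is obtained by
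writing $1/\prod y_j$ as the average of $(\sum\lambda_jy_j)^{-N}$ over the simplex
$\lambda_j\ge0$, $\sum\lambda_j=1$. The left side is even in $\varrho$, so the last
integrand can be replaced by its even part. That even part, multiplied by
$(1-r)^{-3N}$, equals
\[
 \frac{\sum_l\binom N{2l}(1+r)^{N-2l}(4r\cos^2\theta)^l}
      {[(1-r)^2(1-2r\cos2\theta+r^2)]^N}.
\]
The reciprocal of the denominator is
$\exp\big(2N\sum_{l\ge1}(1+\cos2l\theta)r^l/l\big)$. Thus all Taylor coefficients
in $r$ are nonnegative, and \eqref{eq:gen} completes the proof.
\end{proof}

For the fundamental domain of the $A_d$ lattice, $Z$ is the convex hull of the
roots $e_i-e_j$. It has triangular faces when $d\ge3$, so it is not a zonotope.
This accounts for the negative results in \cite{X26}.

\subsection{Means of order $d$}
The next lemma shows that each restriction to a hyperplane $a_j^\perp$ lowers the
order by one.

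\begin{lem}\label{lem:flat}
Let the norm be given by \eqref{eq:zon}, let $E$ be a flat of codimension $l<d$,
and let $\delta>l$. If $(1-\|x\|)_+^\delta$ is positive definite on $\RR^d$, then
$(1-\|x\|)_+^{\delta-l}$ is positive definite on $E$.
\end{lem}

\begin{proof}
The restriction of the norm to $a_j^\perp$ is again of the form \eqref{eq:zon},
and its flats are the flats contained in $a_j^\perp$. By induction we may assume
that $E=a_1^\perp$ and $\delta>1$. Put $\Phi(x)=(1-\|x\|)_+^\delta$ and
\[
 \Phi_\ve(x)=\ve^{-1}\big[2\Phi(x)-\Phi(x+\ve a_1)-\Phi(x-\ve a_1)\big],
 \qquad 0<\ve<1 .
\]
The Fourier transform of $\Phi_\ve$ is that of $\Phi$ times a nonnegative factor.
So $\Phi_\ve$ is positive definite, and its restriction to $E$ has a nonnegative
Fourier transform on $E$. Since $\Phi$ is Lipschitz, the $\Phi_\ve$ are uniformly
bounded, and they are supported in a fixed compact set.

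Almost every $x\in E$ lies on no other hyperplane $a_j^\perp$. For such $x$ and
small $\ve$,
\[
 \|x\pm\ve a_1\|=\|x\|+\ve\la a_1,a_1\ra\pm\ve\gamma(x)
\]
with $\gamma(x)$ independent of $\ve$. As $(1-t)_+^\delta$ is differentiable,
$\Phi_\ve(x)\to2\delta\la a_1,a_1\ra(1-\|x\|)_+^{\delta-1}$. By dominated
convergence the limit has a nonnegative Fourier transform on $E$.
\end{proof}

\begin{lem}\label{lem:hex}
Let $B$ be a polygon in $\RR^2$. If $(1-\|x\|)_+^2$ is positive definite, then $B$
has six edges, and the difference of any two adjacent vertices is a vertex.
\end{lem}

\begin{proof}
List the vertices $v_i$ counterclockwise, and put $D_i=\det(v_i,v_{i+1})$ and
$\theta_i=\la\xi,v_i\ra$. Assume that $\theta_i\ne0$ and $\theta_i\ne\theta_{i+1}$
for all $i$. Integrating over the triangles with vertices $0,v_i,v_{i+1}$, we find
that the Fourier transform of $\Phi=(1-\|\cdot\|)_+^2$ is
\[
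 \wh\Phi(\xi)=\sum_iD_i\frac{G(\theta_{i+1})-G(\theta_i)}{\theta_{i+1}-\theta_i},
 \qquad G(\theta)=\int_0^1(1-t)^2\sin t\theta\,dt=\frac1\theta+2g(\theta),
\]
where $g(\theta)=(\cos\theta-1)/\theta^3$. The term $1/\theta$ contributes
$-\sum D_i/(\theta_i\theta_{i+1})$. There is a linear form $\eta$ with
$D_i=\theta_i\eta(v_{i+1})-\theta_{i+1}\eta(v_i)$ for all $i$, so this sum
telescopes to zero. Hence
\begin{equation}\label{eq:polygon}
 \wh\Phi(\xi)=2\sum_iD_i\frac{g(\theta_{i+1})-g(\theta_i)}{\theta_{i+1}-\theta_i}.
\end{equation}

Consider any edge, say $v_2-v_1=\lambda u$ with $\|u\|=1$ and $\lambda>0$. Let
$\tau=2\pi$ if $u$ is a vertex, and let $\tau\neq0$ be arbitrary otherwise. Define
$\xi$ by $\la\xi,v_1\ra=r$ and $\la\xi,u\ra=\tau$, and let $r\to\infty$. If
$v_i\ne\pm u$, then $|\theta_i|$ grows linearly in $r$ and $g(\theta_i)=O(r^{-3})$.
If $v_i=\pm u$, then $g(\theta_i)=0$. For an edge not parallel to $u$,
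$|\theta_{i+1}-\theta_i|$ also grows linearly, so its term in \eqref{eq:polygon}
is $O(r^{-4})$. The two edges parallel to $u$ contribute equally, and we obtain
\[
 \wh\Phi(\xi)=\frac{4D_1}{\lambda\tau}\,
     \frac{\cos(r+\lambda\tau)-\cos r}{r^3}+O(r^{-4}).
\]
This takes negative values unless $\lambda\tau\in2\pi\ZZ$. Consequently $u$ is a
vertex and $\lambda$ is an integer.

In particular $B$ is not a parallelogram, so it has at least six edges, and its
perimeter in its own norm is an even integer. By the theorem of Go\l\c ab and
Sch\"affer \cite[\S4.3]{T}, this perimeter is at most $8$, with equality only for
parallelograms. So there are six edges, each with $\lambda=1$.
\end{proof}

We can now prove the first main result. The difference bodies $T-T$ of
$d$-dimensional simplices $T$ are exactly the linear images of the root polytope
of type $A_d$.

\begin{thm}\label{thm:least}
Let $B$ be a symmetric polytope in $\RR^d$. Then $\delta(B)\ge d$, with equality
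if and only if $B=T-T$ for a simplex $T$. For a lattice norm, the $(C,\delta)$
means are never positive if $\delta<d$, and the $(C,d)$ means are positive if and
only if $B=T-T$.
\end{thm}

\begin{proof}
{\it The lower bound.}
By Lemma \ref{lem:basic}, the lower bound and the necessity of $B=T-T$ need only
be proved for the Riesz means, and we may assume \eqref{eq:zon}. If $\delta(B)<d$,
the means of some order $\delta\in(d-1,d)$ are positive. Lemma \ref{lem:flat},
applied to a flat of dimension one, gives positive means of order $\delta-d+1<1$
on a line. This contradicts Lemma \ref{lem:basic}.

\medskip\noindent
{\it Necessity.}
Suppose that $\delta(B)=d$. We may assume $d\ge2$. By Lemma \ref{lem:flat}, Lemma
\ref{lem:hex} applies to $B\cap E$ for every flat $E$ of dimension two. The
vertices of $B\cap E$ are the unit vectors on the lines of the form
$a_j^\perp\cap E$. So $E$ contains exactly three such lines.

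The hyperplanes $a_j^\perp$ have only the origin in common. Every such
arrangement has a chamber that is a simplicial cone \cite{S}. Let $v_1,\dots,v_d$
be the unit vectors on the edges of this chamber, and write $x=\sum x_iv_i$. The
hyperplanes $x_i=0$ belong to the arrangement, so every coordinate subspace is a
flat. After changing signs we have $\la a_j,v_i\ra\ge0$ for all $i$ and $j$.

In the plane spanned by $v_i$ and $v_l$, these two vectors are adjacent vertices.
Hence $\|v_i-v_l\|=1$, and the three lines are spanned by $v_i$, $v_l$ and
$v_i-v_l$. It follows that $\la a_j,v_i\ra=\la a_j,v_l\ra$ whenever both numbers
are positive. Thus the nonzero coefficients of each form $\la a_j,\cdot\ra$ are
equal, and
\[
 \|x\|=\sum_{S\subset\{1,\dots,d\}}c_S\Big|\sum_{i\in S}x_i\Big|,
 \qquad c_S\ge0,\quad c_{\{i\}}>0 .
\]
The relations $\|v_i\|=\|v_i-v_l\|=1$ become
\begin{equation}\label{eq:cS}
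  \sum_{S\ni i}c_S=1,\qquad \sum_{S\supset\{i,l\}}c_S=\frac12\quad(i\ne l).
\end{equation}

Suppose that $c_S>0$ for some $S$ with $2\le|S|<d$, say $1,2\in S$ and
$3\notin S$. For $I\subset\{1,2,3\}$ let $b_I$ be the sum of the $c_{S'}$ with
$S'\cap\{1,2,3\}=I$. By \eqref{eq:cS}, $b_I=\frac12-b_{\{1,2,3\}}$ for all three
pairs $I$. Since $b_{\{1,2\}}>0$, all three are positive. The plane
\[
  E=\{x:\ x_1+x_2=0,\ x_4=\dots=x_d=0\}
\]
is then a flat, and the arrangement cuts it in the four distinct lines $x_1=0$,
$x_3=0$, $x_1+x_3=0$ and $x_2+x_3=0$. This is a contradiction. So only singletons
and the full set occur, and \eqref{eq:cS} gives
\[
  \|x\|=\tfrac12\big(|x_1|+\dots+|x_d|+|x_1+\dots+x_d|\big).
\]
The unit ball of this norm is $T-T$, where $T$ has the vertices $0,v_1,\dots,v_d$.

\medskip\noindent
{\it Sufficiency.}
This part is essentially known. If $B=T-T$, then
$\operatorname{vol}(T\cap(T+x))=\operatorname{vol}(T)(1-\|x\|)_+^d$ (see \cite{RS}),
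which is an autocorrelation and so is positive definite. For the Ces\`aro means we
use the counting identity behind \cite[Corollary 4.12]{D}. Write
$\|x\|=\frac12\sum_{j=0}^d|\la w_j,x\ra|$ with $\sum w_j=0$. The $w_j$ are vertices
of $Z$, hence integer vectors. For $k\in\ZZ^d$ the vector $m=(\la w_j,k\ra)_j$ has
sum zero, and its positive entries add up to $\|k\|$. Let $X_n$ be the set of
points of $\NN_0^{d+1}$ with sum $n$. The number of pairs $p,q\in X_n$ with $p-q=m$
is $A^d_{n-\|k\|}$ if $\|k\|\le n$, and zero otherwise. So the $(C,d)$ multiplier
is, up to a positive factor, the restriction of an autocorrelation on $\ZZ^{d+1}$
to a subgroup.
\end{proof}

For $d=2$ the sufficiency contains the $(C,2)$ theorem of \cite{X10}, and the lower
bound for the hexagon itself is in \cite{X15}.

\subsection{Polytopes in general position}
Most polytopes need a much larger order. For each $N\ge d$, the hypothesis of the
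next proposition holds for an open dense set of generators $(a_1,\dots,a_N)$,
because every vertex of $Z$ has the form $\sum\pm a_j$.

\begin{prop}\label{prop:generic}
If $Z$ is a zonotope with a vertex $w$ that lies in no proper subspace spanned by
generators, then $\delta(B)\ge2d-1$.
\end{prop}

\begin{proof}
Triangulate the boundary of $B$. Summing over the simplices, with vertices
$v_1,\dots,v_d$, we have
\[
  P_s(w)=\sum\frac{|\det(v_1,\dots,v_d)|}{\prod_{l=1}^d(s-i\la w,v_l\ra)} .
\]
Put $s=\sigma+i$ and let $\sigma\to0+$. The simplices in the facet $\la w,x\ra=1$
contribute $c\sigma^{-d}$ with $c>0$, and the others $O(\sigma^{1-d})$. If the
means of order $\delta$ are positive, then $s^{-\delta-1}P_s(w)$ is the Laplace
transform of a nonnegative function, by \eqref{eq:lap}. Using Lemma
\ref{lem:decay}, we get
\[
  |\sigma+i|^{-\delta-1}|P_{\sigma+i}(w)|\le\sigma^{-\delta-1}P_\sigma(w)
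    =O(\sigma^{d-\delta-1}).
\]
Hence $d-\delta-1\le-d$.
\end{proof}

\section{Riesz means of order $2d-1$}

\subsection{Comparison with the $\ell^1$ norm}
Let $|x|_1$ be the $\ell^1$ norm on $\RR^d$. The functions $\vp$ for which
$\vp(|x|_1)$ is positive definite are described in \cite{CKS,BX97}. We say that a
norm on $\RR^d$ has the \emph{comparison property} if $\vp(\|x\|)$ is positive
definite for every continuous $\vp$ such that $\vp(|x|_1)$ is positive definite on
$\RR^d$. For the hexagon this was proved in \cite{X15}.

The Fourier transform of $\e^{-s|x|_1}$ is
\[
   L_s(\eta)=\prod_{j=1}^d\frac{2s}{s^2+\eta_j^2}.
\]
Each factor of $s^{-2d}L_s(\eta)$ is the Laplace transform of a nonnegative
function, namely $2(1-\cos\eta_jR)/\eta_j^2$. By \eqref{eq:lap}, this gives the
theorem of \cite{BX97} that $(1-|x|_1)_+^{2d-1}$ is positive definite. So the
comparison property implies $\delta(B)\le2d-1$.

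\begin{lem}\label{lem:transfer}
Suppose that for each $\xi$ in a dense subset of $\RR^d$ there is a finite positive
measure $\nu_\xi$ on $\RR^d$ such that $P_s(\xi)=\int L_s(\eta)\,d\nu_\xi(\eta)$ for
all $s>0$. Then the norm has the comparison property.
\end{lem}

\begin{proof}
Both sides of the identity
\[
 \int\vp(\|x\|)\e^{i\la\xi,x\ra}dx
   =\iint\vp(|x|_1)\e^{i\la\eta,x\ra}dx\,d\nu_\xi(\eta)
\]
are bounded functionals of $\vp\in L^1(\RR_+,t^{d-1}dt)$. They agree on the
exponentials $\e^{-st}$, whose span is dense, so they agree everywhere. If
$\vp(|x|_1)$ is positive definite, then $\vp(|x|_1)\e^{-\ve|x|_1}$ is positive
definite and integrable. By the identity, $\vp(\|x\|)\e^{-\ve\|x\|}$ has a
nonnegative Fourier transform. Now let $\ve\to0$.
\end{proof}

\subsection{An inequality for lines in the plane}
Let $N\ge3$ and let $b_1,\dots,b_N\in\RR^2$ satisfy, for all $j\ne k$ and all signs,
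\begin{equation}\label{eq:general}
  \det(b_j,b_k)\ne0,\qquad \det\Big(b_j,\sum_{l\ne j}\pm b_l\Big)\ne0 .
\end{equation}
For $\beta\in\RR^N$ put $f_j(y)=\la b_j,y\ra+\beta_j$, and let $\ell_j$ be the line
$f_j=0$. Define
\[
  F(y)=\sum_{j=1}^N|f_j(y)|,\qquad V(\rho)=\operatorname{area}\{y:F(y)\le\rho\}.
\]
We call $\beta$ \emph{simple} if no three lines meet. Simple $\beta$ are dense. For
such $\beta$, near the vertex $v=\ell_j\cap\ell_k$ we can write
\begin{equation}\label{eq:local}
  F=F(v)+|f_j|+|f_k|+g_jf_j+g_kf_k
\end{equation}
with constants $g_j,g_k$ that depend on $v$. They differ from $\pm1$ by
\eqref{eq:general}. Set
\[
  c_v=\frac{2}{|\det(b_j,b_k)|\,(1-g_j^2)(1-g_k^2)} .
\]

\begin{lem}\label{lem:vertex}
Let $\beta$ be simple. Then
\begin{equation}\label{eq:V}
  V(\rho)=\sum_vc_v\,(\rho-F(v))_+^2 .
\end{equation}
For the norm $\|(t,y)\|=\sum_j|\beta_jt+\la b_j,y\ra|$ on $\RR^3$ and $e_1=(1,0,0)$,
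\begin{equation}\label{eq:P}
  P_1(re_1)=4\sum_v\frac{c_vF(v)}{F(v)^2+r^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:odd}
  \sum_vc_vF(v)=\sum_vc_vF(v)^3=0 .
\end{equation}
\end{lem}

\begin{proof}
We use Brion's formula \cite{Ba}, which in the plane follows from Green's theorem.
Let $C$ be a convex polygon, possibly unbounded, with at least one vertex. Let $h$
be an affine function that is nonconstant on each edge and tends to $+\infty$ at
infinity in $C$. Then
\[
  \int_C\e^{-h(y)}dy
   =\sum_v\frac{|\det(p,q)|\,\e^{-h(v)}}{\la\nabla h,p\ra\la\nabla h,q\ra},
\]
where $p$ and $q$ point along the two edges that leave the vertex $v$.

Apply this with $h=tF$, $t>0$, to every cell of the arrangement. By
\eqref{eq:local}, the four cells at $v$ contribute the four terms
$t^{-2}\e^{-tF(v)}/[\,|\det(b_j,b_k)|(1\pm g_j)(1\pm g_k)]$. Hence
\[
  \int_{\RR^2}\e^{-tF(y)}dy=\frac2{t^2}\sum_vc_v\e^{-tF(v)} .
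\]
Inverting the Laplace transform gives \eqref{eq:V}. By homogeneity, the same
formula gives $\int\e^{-\|(t,y)\|}dy=2\sum c_v\e^{-|t|F(v)}$, and the Fourier
transform of this in $t$ is \eqref{eq:P}. Finally, $e_1$ is not in the span of any
two generators $(\beta_j,b_j)$, because the $b_j$ are pairwise independent. By
Lemma \ref{lem:decay}, the expression \eqref{eq:P} is $O(r^{-6})$. The vanishing of
the coefficients of $r^{-2}$ and $r^{-4}$ is \eqref{eq:odd}.
\end{proof}

\begin{prop}\label{prop:lines}
For every $\beta$ the function $V$ is continuously differentiable, and
\[
  D(\rho):=\rho^2V'(\rho)-3\int_{F\le\rho}F(y)\,dy\ \ge\ 0,\qquad \rho>0 .
\]
\end{prop}

\begin{proof}
For simple $\beta$, the numbers $c_v$ depend only on the $b_j$ and on the signs of
the $f_l(v)$. So they are bounded independently of $\beta$, and by \eqref{eq:V} the
functions $V'$ have a common Lipschitz constant and vanish at $0$. Also $V(\rho)$
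is continuous in $\beta$, since the level sets of $F$ have area zero by
\eqref{eq:general}. It follows that $V$ is $C^1$ for all $\beta$ and that $V'$ is
jointly continuous in $(\beta,\rho)$. The same holds for $D$, because
$\int_{F\le\rho}F=\int_0^\rho aV'(a)\,da$. For simple $\beta$, substituting
\eqref{eq:V} gives
\begin{equation}\label{eq:D}
  D(\rho)=\sum_vc_vF(v)\,\big(\rho^2-F(v)^2\big)_+ .
\end{equation}

If $\rho\le\min F$, then $D(\rho)=0$. Let $\rho>\min F$ and put $Q=\{F\le\rho\}$.

\medskip\noindent
{\it Case 1. Every line $\ell_j$ meets $Q$.}
If we increase $\rho$ slightly, this condition becomes stable under small changes
of $\beta$. By continuity we may therefore assume that $\beta$ is simple. By
\eqref{eq:D} and \eqref{eq:odd},
\[
  D(\rho)=\sum_{v\notin Q}c_vF(v)\big(F(v)^2-\rho^2\big).
\]
Let $v=\ell_j\cap\ell_k$ lie outside $Q$. Since $\ell_k$ meets $Q$, the point $v$
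does not minimize $F$ on $\ell_k$, and by convexity it is not a local minimizer
there. By \eqref{eq:local} this forces $|g_j|>1$. In the same way $|g_k|>1$. Hence
$c_v>0$, and $D(\rho)\ge0$.

\medskip\noindent
{\it Case 2. Some lines miss $Q$.}
We translate each of these lines until it touches $Q$. If $\ell_j$ misses $Q$,
choose the sign of $f_j$ so that $f_j>0$ on $Q$, and let $\gamma_j=\min_Qf_j$. For
the other lines let $\gamma_j=0$. Put
\[
  \wt F=\sum_j|f_j-\gamma_j|,\qquad\gamma=\sum_j\gamma_j,\qquad\wt\rho=\rho-\gamma .
\]
Then $\wt F\ge F-\gamma$ everywhere, with equality on $Q$. So $\wt\rho>0$ and
$\{\wt F\le a-\gamma\}=\{F\le a\}$ for all $a\le\rho$. With the obvious notation,
$\wt V(\wt\rho)=V(\rho)$ and $\wt V'(\wt\rho)=V'(\rho)$, and hence
\begin{equation}\label{eq:shift}
  D(\rho)=\wt D(\wt\rho)+\gamma\big[2\wt\rho\,\wt V'(\wt\rho)-3\wt V(\wt\rho)\big]
     +\gamma^2\wt V'(\wt\rho).
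\end{equation}
The first term is nonnegative by Case 1, and the last is clearly nonnegative. For
the middle term, consider the symmetric convex set
\[
  \Big\{(t,y):\ \sum_j|(\beta_j-\gamma_j)t+\la b_j,y\ra|\le1\Big\}.
\]
Its section at height $t>0$ has area $t^2\wt V(1/t)$. By the Brunn--Minkowski
theorem and symmetry, this area is nonincreasing in $t$. So $\wt V(a)/a^2$ is
nondecreasing, that is, $a\wt V'(a)\ge2\wt V(a)$. Thus the middle term of
\eqref{eq:shift} is nonnegative too.
\end{proof}

\subsection{Dimension three}
We come to the second main result.

\begin{thm}\label{thm:three}
A norm on $\RR^3$ has the comparison property if and only if $Z$ is a zonoid.
\end{thm}

\begin{proof}
For necessity take $\vp(t)=\e^{-t}$. Conversely, the comparison property is
preserved under pointwise limits of norms. So we may assume \eqref{eq:zon}, with
any three generators independent and with no sum $\sum_{l\ne j}\pm a_l$ a multiple
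of $a_j$. Let $\xi$ lie outside the finitely many planes spanned by the pairs
$a_j,a_k$ and by the pairs $a_j,\sum_{l\ne j}\pm a_l$. Such $\xi$ are dense.

After a linear change of variables, which multiplies $P_s$ by a positive constant,
we have $\xi=e_1$. Write $a_j=(\beta_j,b_j)$. Then \eqref{eq:general} holds and
$\beta$ is simple. Since
\[
  \int_0^\infty\frac{(u-a^2)_+}{(u+r^2)^3}\,du=\frac1{2(a^2+r^2)},
\]
formulas \eqref{eq:P} and \eqref{eq:D} give
$P_1(re_1)=8\int_0^\infty D(\sqrt u)(u+r^2)^{-3}du$. Therefore
\[
  P_s(e_1)=\int_0^\infty\frac{8s^3D(\sqrt u)}{(1+us^2)^3}\,du
   =\int_0^\infty L_s\big(u^{-1/2}(1,1,1)\big)\,\frac{D(\sqrt u)}{u^3}\,du .
\]
The function $D$ is nonnegative by Proposition \ref{prop:lines}. By \eqref{eq:D}
and \eqref{eq:odd}, it is continuous with compact support in $(0,\infty)$. So Lemma
\ref{lem:transfer} applies.
\end{proof}

Together with Lemma \ref{lem:basic}, Theorem \ref{thm:least} and Proposition
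\ref{prop:generic}, this gives the following.

\begin{cor}
Let $B$ be a symmetric convex body in $\RR^3$. If its polar is a zonoid, the Riesz
means of every order $\delta\ge5$ are positive. Otherwise no Riesz means are
positive. If the polar is a zonotope, then
\[
   3\le\delta(B)\le5 .
\]
The value $3$ occurs only for linear images of the cuboctahedron, and the value
$5$ occurs for an open dense set of generators.
\end{cor}

\subsection{Inscribed zonotopes}
In higher dimensions we can treat the following class. It contains the norms
$\sum_\alpha\kappa_\alpha|\la\alpha,x\ra|$, where $\alpha$ runs over a root system
of rank $d$ and the weights $\kappa_\alpha>0$ are invariant under its reflection
group, because that group permutes the vertices of $Z$ transitively.

\begin{prop}
If $Z$ is a zonotope in $\RR^d$ whose vertices lie on an ellipsoid centered at the
origin, then the norm has the comparison property. In particular
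$\delta(B)\le2d-1$.
\end{prop}

\begin{proof}
We may assume that the ellipsoid is a sphere of radius $R$ for the Euclidean norm
$|\cdot|$. The gradient of $\|x\|$ then has length $R$ in every chamber, and it
jumps by $2a_j$ across $a_j^\perp$. So $\psi=\e^{-s\|\cdot\|}$ satisfies, in the
sense of distributions,
\[
  -\Delta\psi+s^2R^2\psi=2s\sum_j|a_j|\,\psi\,\sigma_j,
\]
where $\sigma_j$ is Lebesgue measure on $a_j^\perp$. Let $P_s^{(j)}$ be the function
$P_s$ for the restriction of the norm to $a_j^\perp$, and let $\xi_j$ be the
projection of $\xi$ on $a_j^\perp$. Taking Fourier transforms, we obtain
\[
  P_s(\xi)=\frac{2s}{s^2R^2+|\xi|^2}\sum_j|a_j|\,P_s^{(j)}(\xi_j).
\]
The restricted norms satisfy the same hypothesis (compare \cite{MS}). Indeed, the
gradients $m\pm a_j$ on the two sides of a wall in $a_j^\perp$ both have length $R$,
so $m\perp a_j$ and $|m|^2=R^2-|a_j|^2$. By induction on $d$, the function
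$s\mapsto P_s(\xi)$ is a finite positive combination of functions $L_s(\eta)$, and
Lemma \ref{lem:transfer} applies.
\end{proof}

\begin{rem}
We conjecture that the comparison property holds whenever $Z$ is a zonoid, in every
dimension. It would give the optimal bound $\delta(B)\le2d-1$. We have not proved
this for $d\ge4$. The argument of Proposition \ref{prop:lines} does not extend
directly, because two hyperplanes can then meet $Q$ while their intersection misses
it. Our upper bound $2d-1$ also concerns the Riesz means only. We do not know
whether it holds for the Ces\`aro means of every lattice norm whose polar is a
zonotope.
\end{rem}

\end{document}
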